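\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}

\title{Minimax rates for the successive Blumenthal--Getoor indices\\ of a discretely observed semimartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating the successive Blumenthal--Getoor indices $\beta_1>\beta_2>\cdots$ of an It\^o semimartingale, and their integrated intensities, from observations with mesh $\Delta_n$ on a fixed time interval. When the spot characteristics are merely bounded, the minimax rate for $\beta_i$ is $\Delta_n^{(2\beta_i-\beta_1)/(4+2\beta_1)}$, so the rate of the parametric stable model is out of reach. We also give the rate for every degree of H\"older regularity of the volatility and of the jump measure. The parametric rate $(\Delta_n\log(1/\Delta_n))^{(2\beta_i-\beta_1)/4}$ is attained if and only if both H\"older exponents are at least $\beta_1/4$, which covers semimartingale coefficients. The estimators are explicit and satisfy a central limit theorem.
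\end{abstract}

\section{Introduction}

Consider a real-valued It\^o semimartingale $X$ with spot drift $b_t$, spot variance $c_t$ and spot L\'evy measure $F_t$. The data are the values $X_{r\Delta_n}$, $r=0,\ldots,[T/\Delta_n]$, where $T$ is fixed and $\Delta_n\to0$. In this setting only the behavior of $F_t$ near the origin can be learned. A\"it-Sahalia and Jacod (2012), hereafter AJ, describe this behavior by an expansion
\begin{equation}\label{I1}
\int_0^TF_t([-v,v]^c)\,dt=\sum_{i=1}^j\frac{A^i_T}{v^{\beta_i}}+O(v^{-\alpha})\qquad\text{as }v\downarrow0,
\end{equation}
in which $\beta_1>\cdots>\beta_j$ are the \emph{successive Blumenthal--Getoor (BG) indices} and the $A^i_T$ are the \emph{integrated intensities}. They show that indices below $\beta_1/2$ are in general not identifiable. Throughout this introduction we suppose that \eqref{I1} lists all the indices above that boundary, so that $\alpha\le\beta_1/2<\beta_j$.

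How fast can these parameters be estimated? Assuming only locally bounded characteristics, AJ estimate $\beta_i$ at the rate $\Delta_n^{\rho(\beta_i-\beta_1/2)}$ for any
\begin{equation}\label{I2}
\rho<\frac1{2+\beta_1}\wedge\frac{2}{\beta_1(3+\beta_1)}\wedge\frac4{\beta_1(5+3\beta_1)}.
\end{equation}
Their computation of Fisher's information, for a Brownian motion plus two stable processes, corresponds to $\rho=1/2$. They leave open the position of the minimax rate between these two values, the construction of estimators that attain it, and central limit theorems.

Later work has approached $\rho=1/2$ in narrower models. For the leading index, Jing, Kong, Liu and Mykland (2012) improved on A\"it-Sahalia and Jacod (2009) by smoothing the counts of large increments. The rate $\Delta_n^{\beta_1/4-\varepsilon}$ was then reached by Rei\ss{} (2013) for L\'evy processes, and by Bull (2016) when the volatility is an It\^o semimartingale and the other coefficients are regular. For L\'evy processes, Mies (2020) estimates all the indices at the rate $(\Delta_n\ell_n)^{(2\beta_i-\beta_1)/4}$, where $\ell_n=\log(1/\Delta_n)$, and conjectures that this is optimal. Bayraktar and Cl\'ement (2025) prove the conjecture for $j=1$, through local asymptotic normality, and attain the same rate for parametric stochastic differential equations with one index. For several indices and a general semimartingale, we know of no improvement on \eqref{I2}.

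This paper gives the minimax rate. Let $H$ and $H'$ be the H\"older exponents in time of $F_t$ and $c_t$, in a weak sense that allows for jumps. The model of AJ is the case $H=H'=0$. Set
\begin{equation}\label{I3}
u_n^*=\Delta_n^{\frac{1+2H}{2+\beta_1}}\ \vee\ \Delta_n^{\frac{2+2H'}{4+\beta_1}}\ \vee\ \sqrt{\Delta_n\ell_n}.
\end{equation}
We prove that the minimax rate is $(u_n^*)^{\beta_i-\beta_1/2}$ for $\beta_i$ and $\ell_n(u_n^*)^{\beta_i-\beta_1/2}$ for $A^i_T$. This holds for all $j$, all $i\le j$ and all $\beta_1\in(0,2)$, with no loss of logarithmic factors. Thus in the model of AJ the best exponent is exactly $\rho=1/(2+\beta_1)$. The rate of the L\'evy case is attained if and only if $H\wedge H'\ge\beta_1/4$, and it then comes with a central limit theorem. The lower bound also proves the conjecture of Mies for every $j$.

The three terms of \eqref{I3} have a simple origin. The number of jumps larger than $u$ has a relative sampling error $u^{\beta_1/2}$. We do not see a jump, however, but a jump plus a Brownian displacement of order $\sqrt{\Delta_n}$. If the sign of the jump is correlated with this displacement, the count changes by a relative amount $\Delta_n^H\sqrt{\Delta_n}/u$. If the volatility reacts to the jump, it changes by $\Delta_n^{H'}\Delta_n/u^2$. Equating these with $u^{\beta_1/2}$ gives the first two terms, and the third is the size of the largest Brownian increments. We show that all other biases can be removed, and that these two cannot, because each of them can imitate a change of $\beta_i$ exactly.

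Several ideas are borrowed. We use smooth counts as in Jing et al.\ (2012), the weights of Bull (2016) for combining time scales, and thresholds of order $\sqrt{\Delta_n\ell_n}$ as in Mies (2020). The new step in the upper bound is a local deconvolution of the Brownian part, after which a fixed number of time scales suffices. In the lower bound, the matching of characteristic functions follows Jacod and Rei\ss{} (2014). Compensators that react to the price within a sampling interval are used by Liu (2026) in lower bounds for volatility functionals. There the jumps imitate a Gaussian variance, whereas here a change in the tail of the jump measure is to be imitated.

Section~\ref{sec2} states the assumptions. The estimators and their asymptotic behavior are in Section~\ref{sec3}, and the lower bounds in Section~\ref{sec4}. Section~\ref{sec5} concludes, and the Appendix contains the proofs.

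\section{The successive indices and the regularity of the characteristics}\label{sec2}

The process $X$ lives on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$. Its spot characteristics $(b_t,c_t,F_t)$ are progressively measurable and refer to the truncation function $x1_{\{|x|\le1\}}$. For $v>0$ put
\[
\oF^+_t(v)=F_t((v,\infty)),\quad \oF^-_t(v)=F_t((-\infty,-v)),\quad \oF_t=\oF_t^++\oF^-_t,\quad \oA(v)_t=\int_0^t\oF_s(v)\,ds .
\]
We fix an integer $j\ge1$ and numbers $\alpha\in[0,2)$, $L\ge1$ and $H,H'\in[0,1/2]$. We no longer require $\alpha\le\beta_1/2$, and we write
\[
\beta_*=\alpha\vee\frac{\beta_1}2,\qquad \delta=\beta_1-\beta_* .
\]

\begin{assumption}\label{A1}
There are numbers $2>\beta_1>\cdots>\beta_j>\beta_*$ and processes $A^1,\ldots,A^j$ such that, for $t\le T$ and $v\in(0,1]$:

(a) $|b_t|\le L$, $c_t\le L$ and $\oF_t(v)\le Lv^{-\beta_1}$;

(b) $\big|\oA(v)_t-\sum_{i=1}^jA^i_tv^{-\beta_i}\big|\le Lv^{-\alpha}$, and $1/L\le A^i_T\le L$ for all $i$.
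\end{assumption}

This is the bounded version of Assumption 2 of AJ, with $\alpha$ in place of their $\beta_{j+1}$. The spot bound on $\oF_t$ is not listed there, but it is used in the proof of their Lemma~1. Note that $0<\delta<1$.

\begin{assumption}\label{A2}
For $0\le s<t\le T$ there are nonnegative variables $D_{s,t}$ and $D'_{s,t}$ such that, for $v\in(0,1]$,
\begin{align*}
|\oF^\pm_t(v)-\oF^\pm_s(v)|&\le D_{s,t}\,v^{-\beta_1}+Lv^{-\beta_*},& \E(D_{s,t}^2)&\le L^2(t-s)^{2H},\\
|c_t-c_s|&\le L(t-s)^{H'}+D'_{s,t},& \E(D_{s,t}'^{\,2})&\le L^2(t-s).
\end{align*}
\end{assumption}

We always take the smallest such variables, which are jointly measurable in $(\omega,s,t)$. When $H=H'=0$, Assumption~\ref{A2} follows from Assumption~\ref{A1}. No regularity of the drift, symmetry of the jumps or independence between the components is required.

Let $\Theta$ be a compact subset of the open set $\{2>\beta_1>\cdots>\beta_j>\alpha\vee\beta_1/2\}$. We denote by $\cS$ the class of all $X$, on any filtered space, which satisfy both assumptions with $(\beta_1,\ldots,\beta_j)\in\Theta$.

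\begin{example}
Let $c$ be the sum of an $H'$-H\"older process and an It\^o semimartingale, with bounded H\"older norm, characteristics and jumps. Then the second line of Assumption~\ref{A2} holds for a suitable $L$. If the first summand is absent, we can take $H'=1/2$. The jumps of $c$ and of $X$ may be simultaneous.
\end{example}

\begin{example}
The first line of Assumption~\ref{A2} holds if $\oF^\pm_t(v)=\sum_ia^{i,\pm}_tv^{-\beta_i}+O(v^{-\beta_*})$, with processes $a^{i,\pm}$ that are $H$-H\"older in quadratic mean. Suppose for instance that the jumps are those of $\sum_i\int\gamma^i_{s-}\,dY^i_s$, where the $Y^i$ are independent stable processes with indices $\beta_i$ and the $\gamma^i$ are bounded It\^o semimartingales with bounded characteristics. Then we can take $H=(\beta_j\wedge1)/2$, which exceeds $\beta_1/4$.
\end{example}

\section{Discretely observed semimartingales: The estimators}\label{sec3}

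Fix an even $C^\infty$ function $f$, nondecreasing on $\R_+$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $s\ge0$ let $f_s$ be the convolution of $f$ with the law $\mathcal N(0,s)$. Put $\tau_n=1/(16\ell_n)$ and, for $x\in(0,2)$,
\[
C_n(x)=\int_0^\infty f_{\tau_n}'(y)\,y^{-x}\,dy,\qquad C(x)=\int_0^\infty f'(y)\,y^{-x}\,dy .
\]
These functions are positive. Since $|f'_{\tau_n}(y)|\le K|y|e^{-|y|}$, the function $C_n$ and its derivative converge locally uniformly to $C$ and $C'$. We also fix an integer $m\ge1$ such that
\begin{equation}\label{m}
\text{either }H'=0,\qquad\text{or }m\ge8/(2-\beta_1)\text{ on }\Theta,
\end{equation}
and we set $w_k=(-1)^{k+1}\binom mk/k$. The binomial formula gives
\begin{equation}\label{w}
\sum_{k=1}^mw_kk=1,\qquad\sum_{k=1}^mw_kk^q=0\quad\text{for }2\le q\le m .
\end{equation}
The estimation has three steps.

\smallskip
\emph{Step 1.} With $k_n=\lceil\Delta_n^{-1/4}\rceil$, we form a truncated estimator of the spot variance, in the spirit of Mancini (2009):
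\[
\widehat c_r=\frac1{k_n\Delta_n}\sum_{q=r-k_n+1}^r\big((X_{q\Delta_n}-X_{(q-1)\Delta_n})^2\wedge\Delta_n\ell_n^2\big).
\]

\emph{Step 2.} For a level $u>0$, we count the large increments by
\begin{equation}\label{U}
U_n(u)=\sum_{r=k_n}^{[T/\Delta_n]-m}\ \sum_{k=1}^mw_k\,f_{s(r,k)}\Big(\frac{X_{(r+k)\Delta_n}-X_{r\Delta_n}}u\Big),\qquad s(r,k)=\Big(\tau_n-\frac{k\Delta_n\widehat c_r}{u^2}\Big)^+ .
\end{equation}
The smoothing $s(r,k)$ is chosen so that, together with the smoothing done by the Brownian part of the increment, it adds up to about $\tau_n$.

\smallskip
\emph{Step 3.} We solve the system
\begin{equation}\label{prony}
U_n(2^lu)=\sum_{i=1}^j\widehat\omega_i\,2^{-lx_i},\qquad l=0,\ldots,2j-1,
\end{equation}
with $\widehat\omega_i>0$ and $2>x_1>\cdots>x_j>0$, and we put
\[
\widehat\beta^n_i(u)=x_i,\qquad \widehat A^n_i(u)=\widehat\omega_i\,u^{x_i}/C_n(x_i).
\]
If there is no solution, all the estimators are set to $0$. There is at most one solution, because a signed measure with at most $2j$ atoms is zero if its moments of orders $0,\ldots,2j-1$ vanish. It is found by Prony's classical method: the numbers $2^{-x_i}$ are the roots of $z^j+\sum_{l<j}q_lz^l$, where $\sum_{l<j}q_lU_n(2^{l+l'}u)=-U_n(2^{j+l'}u)$ for $l'=0,\ldots,j-1$.

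\smallskip
It remains to choose $u$. For general $\alpha$, definition \eqref{I3} becomes
\begin{equation}\label{ustar}
u_n^*=\Delta_n^{\frac{1+2H}{2+2\delta}}\vee\Delta_n^{\frac{1+H'}{2+\delta}}\vee\sqrt{\Delta_n\ell_n}.
\end{equation}
The admissible levels form the interval
\[
I_n=\big[\,u_n^*\vee\Lambda\sqrt{\Delta_n\ell_n},\ \Delta_n^{1/4}\,\big],\qquad\Lambda=12\sqrt{mL},
\]
which depends on $\beta_1$. To get a feasible level, let $u_n^*(x)$ be \eqref{ustar} with $\delta$ replaced by $((x-\alpha)\wedge(x/2))^+$. Let $\widehat u_n$ be the smallest number $2^q$, $q\in\mathbb Z$, which is at least $2\Lambda u_n^*\big(\widehat\beta^n_1(\Delta_n^{1/4})\big)$.

\begin{theorem}\label{T1}
For $i=1,\ldots,j$ we have
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{X\in\cS}\ \sup_{u\in I_n}\PP\Big(|\widehat\beta^n_i(u)-\beta_i|+\frac{|\widehat A^n_i(u)-A^i_T|}{\ell_n}>R\,u^{\beta_i-\beta_*}\Big)=0 .
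\]
Moreover, uniformly over $X\in\cS$,
\[
\widehat\beta^n_i(\widehat u_n)-\beta_i=O_P\big((u_n^*)^{\beta_i-\beta_*}\big),\qquad \widehat A^n_i(\widehat u_n)-A^i_T=O_P\big(\ell_n(u_n^*)^{\beta_i-\beta_*}\big).
\]
\end{theorem}

In the model of AJ, neither $L$ nor $\Theta$ needs to be known.

\begin{corollary}\label{C1}
Suppose that Assumption~\ref{A1} holds with $\alpha\le\beta_1/2$, with $L$ replaced by a locally bounded process, and with the bounds on $A^i_T$ replaced by $A^i_T>0$. Take $m=1$, and compute $\widehat u_n$ as if $H=H'=\alpha=0$ and $\Lambda=1$. Then
\[
\widehat\beta^n_i(\widehat u_n)-\beta_i=O_P\Big(\Delta_n^{\frac{2\beta_i-\beta_1}{4+2\beta_1}}\Big),\qquad \widehat A^n_i(\widehat u_n)-A^i_T=O_P\Big(\ell_n\Delta_n^{\frac{2\beta_i-\beta_1}{4+2\beta_1}}\Big).
\]
\end{corollary}

For the central limit theorem we need two $2j\times2j$ matrices. For $0\le l,l'\le 2j-1$ and $1\le i\le j$, let
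\[
V_{l,i}=2^{-l\beta_i},\qquad V_{l,j+i}=-l\,2^{-l\beta_i}\log2,\qquad\Sigma_{l,l'}=\beta_1\int_0^\infty\frac{f(2^{-l}y)f(2^{-l'}y)}{y^{1+\beta_1}}\,dy .
\]
The matrix $V$ is invertible, since a nonzero polynomial of degree less than $2j$ cannot have $j$ double roots. The matrix $\Sigma$ is positive definite, being the Gram matrix of linearly independent functions.

\begin{theorem}\label{T2}
Let $X\in\cS$ and $\alpha<\beta_1/2$. Let $u_n\in I_n$ be a nonrandom sequence with
\begin{equation}\label{under}
\Delta_n^{\frac{1+2H}{2+\beta_1}}\vee\Delta_n^{\frac{2+2H'}{4+\beta_1}}=o(u_n).
\end{equation}
Then we have the stable convergence in law
\[
\bigg(\frac{\widehat\beta^n_i(u_n)-\beta_i}{u_n^{\beta_i-\beta_1/2}},\ \frac{\widehat A^n_i(u_n)-A^i_T}{u_n^{\beta_i-\beta_1/2}\log(1/u_n)}\bigg)_{i\le j}\longrightarrow\bigg(\frac{\sqrt{A^1_T}}{C(\beta_i)}\,Z_{j+i}\,\Big(\frac1{A^i_T},\,-1\Big)\bigg)_{i\le j},
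\]
where $Z$ is independent of $\mathcal F$ and has the law $\mathcal N(0,V^{-1}\Sigma(V^{-1})^\top)$.
\end{theorem}

\begin{remark}
If $H\wedge H'\ge\beta_1/4$, then $u_n=\Lambda\sqrt{\Delta_n\ell_n}$ satisfies \eqref{under}, so the central limit theorem holds at the rate $(u_n^*)^{\beta_i-\beta_1/2}$ itself. Otherwise it holds at any rate that is slower by a slowly diverging factor. The conditional variance is a continuous function of the $\beta_i$ and $A^i_T$, so plugging in the estimators gives confidence intervals.
\end{remark}

\emph{Practical considerations.} Unlike the procedure of AJ, ours needs no known gap between the indices and excludes no exceptional set of tuning parameters. In the regular case it does need upper bounds on $\beta_1$ and $L$, to choose $m$ and $\Lambda$.

When $\alpha\le\beta_1/2$, the number $j$ can be estimated too. Take $u=\Delta_n^{1/4}$, and let $\widehat\jmath$ be the first $q\ge1$ for which the smallest eigenvalue of the matrix $(U_n(2^{l+l'}u))_{0\le l,l'\le q}$ is at most $\ell_n|U_n(u)|^{1/2}$. By \eqref{expU} below, this matrix equals $\sum_i\omega_iz_iz_i^\top+O_P(u^{-\beta_1/2})$, where $z_i=(2^{-l\beta_i})_{l\le q}$ and $\omega_i$ is of exact order $u^{-\beta_i}$. The sum is singular for $q=j$, and its smallest eigenvalue is at least a constant times $u^{-\beta_j}$ for $q<j$. Hence $\PP(\widehat\jmath=j)\to1$.

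\section{Optimality in the general case}\label{sec4}

\subsection{Why the rates cannot be improved}

Fix an interior point $\beta^0$ of $\Theta$. Let $\cS_n$ be the set of all $X\in\cS$ whose vector of indices is within $1/\ell_n$ of $\beta^0$, and let $r_{n,i}$ be the value of $(u_n^*)^{\beta_i-\beta_*}$ at $\beta^0$. The rate in Theorem~\ref{T1} is within a constant factor of $r_{n,i}$ throughout $\cS_n$.

\begin{theorem}\label{T3}
Let $L\ge(j+2)\vee2T\vee(2/T)$. Suppose that $\alpha<1$, or that $H\wedge H'<\delta/2$ at $\beta^0$. Then for each $i\le j$ there is $\kappa_0>0$ such that, for all large $n$ and all estimators $\widetilde\beta$ and $\widetilde A$ based on $(X_{r\Delta_n})_{r\le T/\Delta_n}$,
\[
\sup_{X\in\cS_n}\PP\big(|\widetilde\beta-\beta_i|\ge\kappa_0r_{n,i}\big)\ge\frac14,\qquad\sup_{X\in\cS_n}\PP\big(|\widetilde A-A^i_T|\ge\kappa_0\ell_nr_{n,i}\big)\ge\frac14 .
\]
\end{theorem}

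The hypothesis holds whenever $\alpha\le\beta_1/2$, and for every $\alpha$ in the model of AJ. In these cases Theorems~\ref{T1} and~\ref{T3} determine the minimax rates. As usual in minimax theory, the least favorable processes depend on $n$.

\begin{remark}\label{R2}
Each term of $u_n^*$ already arises in a small submodel. Suppose that $\alpha\le\beta_1/2$. For the first term, the volatility is constant and $\oF_t$ is nonrandom and constant in time: only the signs of the jumps depend on the past. For the second, the jump part is a sum of independent symmetric stable processes and only the volatility is random. For the third, $X$ is a standard Brownian motion plus $j$ independent symmetric stable processes. This last case is the conjecture of Mies (2020).
\end{remark}

\subsection{Comparison of rates}

For $\alpha\le\beta_1/2$, all the rates for $\beta_i$ have the form $u_n^{\beta_i-\beta_1/2}$, with the following levels $u_n$.

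\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Model & Earlier results & Minimax level\\
\hline
Bounded characteristics & $\Delta_n^\rho$, with $\rho$ as in \eqref{I2} (AJ) & $\Delta_n^{1/(2+\beta_1)}$\\
L\'evy jumps, bounded volatility & the same & $\Delta_n^{2/(4+\beta_1)}$\\
Semimartingale coefficients & $\Delta_n^{1/2-\varepsilon}$, for $\beta_1$ only (Bull) & $\sqrt{\Delta_n\ell_n}$\\
L\'evy processes & $\sqrt{\Delta_n\ell_n}$ (Mies) & $\sqrt{\Delta_n\ell_n}$\\
\hline
\end{tabular}
\end{center}

\noindent The second row is the case $H=1/2$, $H'=0$, together with Remark~\ref{R2}.

In their own model, the estimators of AJ thus turn out to be within an arbitrarily small power of optimality when $\beta_1\le(\sqrt{97}-1)/6\approx1.475$, provided $\rho$ is tuned to $\beta_1$. Beyond this value they are not: as $\beta_1\to2$, their exponent tends to $2/11$ and the optimal one to $1/4$. The remaining gap to $\rho=1/2$ is a property of the model, and no estimator can close it.

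Even in the stable submodel, the minimax rates are slower by a factor $\ell_n$ than those suggested by the diagonal entries of Fisher's information. The reason is that $\beta_i$ and $A^i_T$ are both unknown, as Mies (2020) and Bayraktar and Cl\'ement (2025) observed for $j=1$. Finally, when $\alpha>\beta_1/2$, it is $\alpha$ and not $\beta_1/2$ that enters the exponent.

\section{Conclusions}\label{sec5}

The precision with which the successive BG indices can be estimated depends on how much the characteristics can move within one sampling interval. It equals the parametric precision once their H\"older exponents reach $\beta_1/4$, and below this value it is given by \eqref{I3}. We have not addressed the smallest possible asymptotic variance, adaptation to $H$ and $H'$, or an index equal to $\beta_1/2$. Our lower bound also leaves out one case, in which the characteristics are regular and the expansion \eqref{I1} is stopped early, at an exponent $\alpha\ge1$.

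\appendix
\section*{Appendix: Proofs}

We write $\Delta=\Delta_n$, $\ell=\ell_n$ and $\beta=\beta_1$. The letter $K$ stands for a constant that may vary between occurrences. It does not depend on $n$, on $u$ or on $X\in\cS$, and neither does the meaning of ``$n$ large'', which is assumed throughout. Conditioning on $\mathcal F_t$ is denoted by $\E_t$ and $\PP_t$. The jump measure of $X$ is $\mu$, its compensator is $\nu$, and $\star$ denotes integration against these measures. The continuous martingale part is $X^c$.

\section{Comparing the counts of increments and of jumps}

In this section $\Lambda\sqrt{\Delta\ell}\le u\le1$, and
\[
\varrho=\sqrt\Delta/u,\qquad\varpi=\Delta u^{-\beta},\qquad\varphi_u(x)=f_{\tau_n}(x/u)-f_{\tau_n}(0).
\]
We will often use the inequalities
\begin{equation}\label{elem}
\Delta\le\varpi\le\varrho^2\le1,\qquad\sqrt\Delta\,u^{-\beta}\le\varrho u^{-\beta_*},\qquad|\varphi_u(x)|\le K\big((x/u)^2\wedge1\big).
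\end{equation}

\begin{proposition}\label{P1}
Under Assumptions~\ref{A1}(a) and~\ref{A2} and condition \eqref{m},
\[
\E\big|U_n(u)-\varphi_u\star\mu_T\big|\le K\mathcal E(u),\qquad\text{where }\ \mathcal E(u)=\big(\varrho\Delta^H+\varrho^2\Delta^{H'}\big)u^{-\beta}+\varrho u^{-\beta_*}.
\]
\end{proposition}

We begin with two lemmas. For $v\in(0,1]$ let $\chi_v(x)=(x\wedge v)\vee(-v)$. The drift associated with this truncation function is
\[
b_t(v)=b_t+(\oF^+_t-\oF^-_t)(1)-\int_v^1(\oF^+_t-\oF^-_t)(y)\,dy .
\]
For $y\ge v$ we have $y^{-\beta}\le v^{-\beta/2}y^{-\beta/2}$ and $y^{-\beta_*}\le v^{\delta-1}y^{1-\beta}$. Hence
\begin{equation}\label{drift}
|b_t(v)|\le Kv^{-\beta/2},\qquad|b_t(v)-b_s(v)|\le K\big(D_{s,t}v^{-\beta/2}+v^{\delta-1}\big).
\end{equation}

\begin{lemma}\label{L1}
Let $Y$ and $Y^c$ be the increments of $X$ and $X^c$ over $[t,t+s]$, where $s\le m\Delta$. Under Assumption~\ref{A1}(a), for $\sqrt\Delta\le v\le1$,
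\[
\E_t\Big(\frac{(Y-Y^c)^2}{v^2}\wedge1\Big)\le K\Delta v^{-\beta},\qquad\PP_t(|Y|>u/4)\le K\varpi,\qquad\E_t\Big(\frac{Y^2}{u^2}\wedge1\Big)\le K\varrho^2 .
\]
\end{lemma}

\begin{proof}
A jump larger than $v$ occurs with conditional probability at most $K\Delta v^{-\beta}$. If none occurs, $Y-Y^c$ is the increment of $\int b_s(v)\,ds+\chi_v\star(\mu-\nu)$. The first summand is at most $K\Delta v^{-\beta/2}$, and the second has conditional variance at most $K\Delta v^{2-\beta}$. This gives the first bound. The others follow from it with $v=u$, since $\E_t((Y^c)^2)\le K\Delta$ and $\PP_t(|Y^c|>u/8)\le2\exp(-u^2/(128Lm\Delta))\le2\Delta$.
\end{proof}

\begin{lemma}\label{L2}
Let $\gamma=(2-\beta)/16$ and $\Omega_r=\{|\widehat c_r-c_{r\Delta}|\le L(k_n\Delta)^{H'}+2\Delta^\gamma\}$. Then $\Omega_r\in\mathcal F_{r\Delta}$ and $\PP(\Omega_r^c)\le K\sqrt\Delta$.
\end{lemma}

\begin{proof}
Let $v=\sqrt\Delta\,\ell$. Let $Y$ and $Y^c$ be the increments over the $q$th sampling interval, and put $\xi_q=\Delta^{-1}(Y^2\wedge v^2-\int_{(q-1)\Delta}^{q\Delta}c_s\,ds)$, so that $|\xi_q|\le\ell^2$. We have
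\[
|Y^2\wedge v^2-(Y^c)^2\wedge v^2|\le2v\,(|Y-Y^c|\wedge v).
\]
The exponential inequality for $Y^c$ gives $\E_{(q-1)\Delta}(((Y^c)^2-v^2)^+)\le K\Delta^2$. By Lemma~\ref{L1}, therefore, $|\E_{(q-1)\Delta}(\xi_q)|\le K\ell^2\Delta^{4\gamma}$.

Let $\bar c_r$ be the mean of $c$ over $[(r-k_n)\Delta,r\Delta]$. Since $k_n\Delta^{2\gamma}\ge\Delta^{-\beta/8}$, Azuma's inequality yields
\[
\PP(|\widehat c_r-\bar c_r|>\Delta^\gamma)\le2\exp\big(-\Delta^{-\beta/8}/(K\ell^4)\big)\le K\sqrt\Delta .
\]
Finally $|\bar c_r-c_{r\Delta}|\le L(k_n\Delta)^{H'}+\bar D$, where $\E(\bar D^2)\le L^2k_n\Delta$. Thus $\PP(\bar D>\Delta^\gamma)\le K\Delta^{3/4-2\gamma}\le K\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
(1) For a bounded smooth function $G$ put $\|G\|_q=\sum_{p=1}^qu^{p-1}\int|G^{(p)}|$. Then $u^p\|G^{(p)}\|_\infty\le\|G\|_{p+1}$ for $p\ge1$. The spot generator of $X$ is $\mathcal L_tG=b_t(u)G'+\frac12c_tG''+\cJ_tG$, where
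\begin{align*}
\cJ_tG(y)&=\int\big(G(y+x)-G(y)-\chi_u(x)G'(y)\big)F_t(dx)\\
&=\sum_\pm\pm\int_0^\infty\big(G'(y\pm v)-G'(y)1_{\{v<u\}}\big)\oF^\pm_t(v)\,dv .
\end{align*}
Splitting the integrals at $u$, we obtain
\begin{equation}\label{J}
\begin{gathered}
\|\cJ_tG\|_q\le K_qu^{-\beta}\|G\|_{q+2},\qquad\|\cJ_tG\|_\infty\le Ku^{-\beta}\|G\|_3,\\
\|(\cJ_t-\cJ_s)G\|_\infty\le K\big(D_{s,t}u^{-\beta}+u^{-\beta_*}\big)\|G\|_3 .
\end{gathered}
\end{equation}
The first bound uses the first expression of $\cJ_t$ and Minkowski's inequality. The other two use the second expression, together with $\oF^\pm_t(v)\le L$ for $v>1$.

(2) Fix $r$ and put $t=r\Delta$. Let $\zeta_{r,k}$ be the $(r,k)$ summand of \eqref{U} without its weight, minus $\varphi_u\star\mu_{t+k\Delta}-\varphi_u\star\mu_t$. For $s\le\tau_n$, $|x|\le1/2$ and $p\ge0$ we have
\begin{equation}\label{flat}
|f_s^{(p)}(x)|\le K_pe^{-1/(8\tau_n)}=K_p\Delta^2 .
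\end{equation}
With Lemma~\ref{L1} and \eqref{elem}, this gives $\E_t|\zeta_{r,k}|\le K\varpi$. By Lemma~\ref{L2},
\begin{equation}\label{bad}
\sum_r\E\big(|\zeta_{r,k}|1_{\Omega_r^c}\big)\le K\sqrt\Delta\,u^{-\beta}\le K\mathcal E(u).
\end{equation}

In steps (3) and (4) we work on $\Omega_r$. There $\widehat c_r\le4L$, so $m\Delta\widehat c_r/u^2\le\tau_n$ and we can define
\[
g_\theta(x)=f_{\tau_n-\theta\Delta\widehat c_r/u^2}(x/u),\qquad\theta\in[0,m].
\]
These functions satisfy $\|g_\theta\|_q\le K_q$ and $\partial_\theta g_\theta=-\frac12\Delta\widehat c_r\,g_\theta''$. Also $g_0'(0)=0$, so $\int\varphi_u\,dF_s=\cJ_sg_0(0)$ for all $s$.

Let $(\cP_s)$ be the semigroup of the L\'evy process with the frozen triplet $(b_t,c_t,F_t)$. It is $\mathcal F_t$-measurable, commutes with translations and contracts $\|\cdot\|_q$. For $s\le m\Delta$ and $p\ge0$ we have
\begin{equation}\label{semi}
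u^p|\cP_sg^{(p)}_\theta(y)|\le K_p\big(1_{\{|y|>u/4\}}+\varpi\big),\qquad\|\cP_sg_\theta-g_0\|_3\le K\varrho^2 .
\end{equation}
The first bound comes from \eqref{flat} and Lemma~\ref{L1} applied to this L\'evy process. The second holds because $\|\mathcal L_tg_\theta\|_3\le Ku^{-2}$ and $\|\partial_\theta g_\theta\|_3\le K\varrho^2$.

(3) Fix $k$. For $s\le k\Delta$ put $Y_s=X_{t+s}-X_t$, $G_s=\cP_{k\Delta-s}\,g_k$ and $\widetilde G_s=G_s(Y_{s-}+\cdot)-g_0$. Since $\partial_sG_s=-\mathcal L_tG_s$, It\^o's formula for $G_s(Y_s)$ gives
\[
\zeta_{r,k}=B_{r,k}+\int_0^{k\Delta}R_s\,ds+M_{r,k},
\]
where
\begin{align*}
B_{r,k}&=\cP_{k\Delta}g_k(0)-k\Delta\,\cJ_tg_0(0),\\
R_s&=(b_{t+s}(u)-b_t(u))G_s'(Y_s)+\tfrac12(c_{t+s}-c_t)G_s''(Y_s)+(\cJ_{t+s}-\cJ_t)\widetilde G_s(0),\\
M_{r,k}&=\int_0^{k\Delta}G_s'(Y_s)\,dX^c_{t+s}+\int_0^{k\Delta}\!\!\int\big(\widetilde G_s(x)-\widetilde G_s(0)\big)(\mu-\nu)(t+ds,dx).
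\end{align*}
By \eqref{semi}, $\|\widetilde G_s\|_3\le K((|Y_{s-}|/u)\wedge1+\varrho^2)$. Lemma~\ref{L1} and \eqref{semi} then show that
\begin{equation}\label{mom}
\E_t\big(\|\widetilde G_s\|_3^2\big)\le K\varrho^2,\qquad\E_t\big(|u^pG_s^{(p)}(Y_s)|^q\big)\le K\varpi\quad\text{for }p,q\in\{1,2\}.
\end{equation}
We combine \eqref{mom} with \eqref{drift}, Assumption~\ref{A2} and \eqref{J}, using the Cauchy--Schwarz inequality for the terms that contain $D$ or $D'$. The three summands of $R_s1_{\Omega_r}$ then have $L^1$ norms at most $K$ times
\[
\frac{\Delta^Hu^{-\beta/2}\sqrt\varpi+u^{\delta-1}\varpi}{u},\qquad\frac{\Delta^{H'}\varpi+\sqrt{\Delta\varpi}}{u^2},\qquad\varrho\big(\Delta^Hu^{-\beta}+u^{-\beta_*}\big).
\]
The first quantity equals $\varrho\Delta^Hu^{-\beta}+\varrho^2u^{-\beta_*}$, and the second equals $\varrho^2\Delta^{H'}u^{-\beta}+\varrho^2u^{-\beta/2}$. So $\E(|R_s|1_{\Omega_r})\le K\mathcal E(u)$. After integrating in $s$ and summing over $r$, these terms contribute at most $K\mathcal E(u)$.

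Next, $|\widetilde G_s(x)-\widetilde G_s(0)|\le\|\widetilde G_s\|_3((|x|/u)\wedge1)$, so \eqref{mom} gives $\E_t(M_{r,k}^2)\le K\varrho^2\varpi$. The variables $M_{r,k}1_{\Omega_r}$ and $M_{r',k}1_{\Omega_{r'}}$ are orthogonal when $|r-r'|\ge k$. Their sum over $r$ therefore has $L^2$ norm at most $K\varrho u^{-\beta/2}\le K\mathcal E(u)$.

(4) We turn to $B_{r,k}$. Let $\Psi(\theta)=\cP_{\theta\Delta}g_\theta(0)$ and $\mathcal B=\Delta b_t(u)\,\partial+\frac12\Delta(c_t-\widehat c_r)\,\partial^2$. All the operators involved commute, so
\[
\Psi^{(q)}(\theta)=\cP_{\theta\Delta}(\mathcal B+\Delta\cJ_t)^qg_\theta(0).
\]
By \eqref{flat}, $|\Psi(0)|+|\Psi'(0)-\Delta\cJ_tg_0(0)|\le K\Delta^2$.

Put $z=\varrho\sqrt\varpi+\varpi+\varrho^2|c_t-\widehat c_r|$. By \eqref{drift} and \eqref{J}, both $\|\mathcal BG\|_q$ and $\|\Delta\cJ_tG\|_q$ are at most $K_qz\|G\|_{q+2}$. Expand $(\mathcal B+\Delta\cJ_t)^{m+1}$. The term $\mathcal B^{m+1}$ contributes at most $Kz^{m+1}\varpi$, by the first part of \eqref{semi} at $y=0$. Every other term has a factor $\Delta\cJ_t$. Applying this factor last and using the second bound in \eqref{J}, we see that it contributes at most $Kz^m\varpi$. Taylor's formula and \eqref{w} now yield
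\[
\Big|\sum_{k=1}^mw_kB_{r,k}\Big|\le K(\Delta^2+z^m\varpi).
\]
On $\Omega_r$ we have $z\le K\varrho^2$. Since $\varpi\le\Delta^{1-\beta/2}$, we also have $z\le K(\varrho^2\Delta^{3H'/4}+\Delta^\gamma)$. If $H'=0$ we use the first bound. Otherwise we use the second, with $m\ge4$ and $m\gamma\ge1/2$. In both cases $z^m\le K(\varrho^2\Delta^{H'}+\sqrt\Delta)$, so the sum over $r$ is at most $K\mathcal E(u)$.

(5) Together with \eqref{bad}, we have shown that $\E|\sum_{r,k}w_k\zeta_{r,k}|\le K\mathcal E(u)$. In this sum, each jump of $X$ is counted with total weight $\sum_kkw_k=1$, except for the jumps in a nonrandom set of times of length at most $(k_n+2m)\Delta$. Those jumps have bounded weights, and contribute at most $K\Delta^{3/4}u^{-\beta}\le K\mathcal E(u)$ in $L^1$.
\end{proof}

\section{Proof of Theorem~\ref{T1} and Corollary~\ref{C1}}

(1) Let $u\in I_n$. The inequality $u\ge u_n^*$ gives $\mathcal E(2^lu)\le Ku^{-\beta_*}$. The variable $\varphi_u\star(\mu-\nu)_T$ has variance at most $Ku^{-\beta}$. Moreover,
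\[
\varphi_u\star\nu_T=\int_0^\infty f_{\tau_n}'(y)\,\oA(uy)_T\,dy=\sum_{i=1}^jA^i_TC_n(\beta_i)u^{-\beta_i}+O(u^{-\alpha}).
\]
Here we used Assumption~\ref{A1}(b) for $uy\le1$, and the fact that $\oA(v)_T$ and $\sum_iA^i_Tv^{-\beta_i}$ are bounded for $v>1$. Put $\omega_i=A^i_TC_n(\beta_i)u^{-\beta_i}$. By Proposition~\ref{P1}, for $l$ in any fixed finite range,
\begin{equation}\label{expU}
U_n(2^lu)=\sum_{i=1}^j\omega_i2^{-l\beta_i}+e_l,\qquad\E|e_l|\le Ku^{-\beta_*}.
\end{equation}

(2) Write the unknowns of \eqref{prony} as $\widehat\omega_i=\omega_i+y_i$ and $x_i=\beta_i+y_{j+i}/\omega_i$. The system becomes $\Gamma(y)=e$, where $e=(e_l)_{l<2j}$ and
\[
\Gamma(y)_l=\sum_{i=1}^j\Big((\omega_i+y_i)\,2^{-l(\beta_i+y_{j+i}/\omega_i)}-\omega_i2^{-l\beta_i}\Big).
\]
We have $\Gamma(0)=0$. Since $\omega_i\ge u^{-\beta_j}/K$, we also have $\|\nabla\Gamma(y)-V\|\le K|y|u^{\beta_j}$ for $|y|\le u^{-\beta_j}$. By compactness, $\|V^{-1}\|\le K$ on $\Theta$, and $\ell u^{\beta_j-\beta_*}\to0$ uniformly.

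Fix $R$, and consider the event $\{|e|\le Ru^{-\beta_*}\}$, whose probability is at least $1-K/R$. On this event, for $n$ large, the map $y\mapsto y-V^{-1}(\Gamma(y)-e)$ is a contraction of the ball of radius $2\|V^{-1}\|Ru^{-\beta_*}$ into itself. Its fixed point satisfies the constraints of \eqref{prony}, so by uniqueness it gives the estimators. Thus
\begin{equation}\label{lin}
\widehat\beta^n_i(u)-\beta_i=\frac{y_{j+i}}{\omega_i},\qquad|y|\le KRu^{-\beta_*},\qquad|y-V^{-1}e|\le KR^2u^{\beta_j-2\beta_*}.
\end{equation}
Since $(\log C_n)'$ is locally bounded, uniformly in $n$, we also get
\begin{equation}\label{linA}
\log\frac{\widehat A^n_i(u)}{A^i_T}=-\big(\widehat\beta^n_i(u)-\beta_i\big)\log\frac1u+O\big(Ru^{\beta_i-\beta_*}\big).
\end{equation}
The first claim of the theorem follows.

(3) That claim gives $\widehat\beta^n_1(\Delta^{1/4})-\beta=O_P(\Delta^{\delta/4})$, and $|\log u_n^*(x)-\log u_n^*(x')|\le K\ell|x-x'|$. So, with probability tending to one uniformly on $\cS$, the level $\widehat u_n$ is one of the three powers of $2$ in $[\Lambda u_n^*,8\Lambda u_n^*)$. These are nonrandom points of $I_n$, and a union bound gives the second claim.

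(4) For the corollary, stop $X$ at times $S_p\uparrow\infty$ up to which the bounds hold with $L=p$. Each stopped process satisfies Assumption~\ref{A1}(a), hence Assumption~\ref{A2} with $H=H'=0$. Now $u_n^*=\Delta^{1/(2+\beta)}$ eventually exceeds any multiple of $\sqrt{\Delta\ell}$, so Proposition~\ref{P1} applies to the stopped process for all $u\in[u_n^*,1]$. Assumption~\ref{A1}(b) was used above only path by path. Steps (1)--(3) therefore apply on the event $\{S_p>T\}\cap\bigcap_i\{1/p\le A^i_T\le p\}$, whose probability tends to one as $p\to\infty$. \qed

\section{Proof of Theorem~\ref{T2}}

Write $u=u_n$, and let $N^{n,l}=u^{\beta/2}\,\varphi_{2^lu}\star(\mu-\nu)$. Condition \eqref{under} and $\varrho\to0$ give $\mathcal E(2^lu)=o(u^{-\beta/2})$. Since $\alpha<\beta/2$, the errors in \eqref{expU} satisfy $u^{\beta/2}e_l=N^{n,l}_T+o_P(1)$. By \eqref{lin} and \eqref{linA}, it suffices to show that $N^n_T$ converges stably in law to $\sqrt{A^1_T}$ times an independent $\mathcal N(0,\Sigma)$ vector.

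We use the following case of Theorem IX.7.3 of Jacod and Shiryaev (2003). Suppose that square-integrable martingales $N^n$, null at $0$, have jumps bounded by constants tending to $0$. Suppose that for each $t$, in probability, $\langle N^n,N^n\rangle_t$ converges to the value of a continuous adapted process, and $\langle N^n,N\rangle_t\to0$ for every bounded martingale $N$. Then $N^n$ converges stably in law to a process which, given $\mathcal F$, is a centered Gaussian martingale with the limiting covariance.

The jumps of $N^n$ are at most $Ku^{\beta/2}$. We have $u^\beta\oA(uy)_t\to A^1_ty^{-\beta}$ and $u^\beta\oA(uy)_t\le K(1+y^{-\beta})$. Dominated convergence gives
\[
\langle N^{n,l},N^{n,l'}\rangle_t=u^\beta\int_0^\infty\big(\varphi_{2^l}\varphi_{2^{l'}}\big)'(y)\,\oA(uy)_t\,dy\longrightarrow A^1_t\,\Sigma_{l,l'},
\]
and $A^1$ is adapted and Lipschitz by Assumption~\ref{A1}(a).

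Finally, let $N$ be a bounded martingale and $\varepsilon\in(0,1]$. The norm $\E|\langle N^{n,l},N\rangle_t|$ is at most the expected sum of the absolute products of the jumps of $N^{n,l}$ and $N$. We split this sum according to whether the jump of $X$ exceeds $\varepsilon$. By the Cauchy--Schwarz inequality, it is at most
\[
K(u/\varepsilon)^{\beta/2}\,\|N_T\|_{L^2}+K\Big(\E\sum_{s\le T}(N_s-N_{s-})^21_{\{0<|X_s-X_{s-}|\le\varepsilon\}}\Big)^{1/2}.
\]
This tends to $0$ when we let $n\to\infty$ and then $\varepsilon\to0$. \qed

\section{Proof of Theorem~\ref{T3}}

Here $\beta_1,\ldots,\beta_j$ are the coordinates of $\beta^0$, and $i$ is fixed. A number $\kappa\in(0,1]$ will be chosen small, and $K$ does not depend on it. Fourier transforms are $\widehat g(\xi)=\int e^{\ii\xi y}g(y)\,dy$, and $*$ is convolution. We put
\[
a=\xi\sqrt{\Delta/2},\qquad\vartheta=\xi\,\partial_\xi,\qquad w(y)=(\sqrt\Delta+|y|)^{-1-\beta}.
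\]

\begin{lemma}\label{L3}
Let $s\in(0,2]$. Let $S$ be continuous, smooth off $0$, and such that $|\vartheta^qS(\xi)|\le B|\xi|^se^{-a^2/8}$ for $0\le q\le4$. Then $S=\widehat g$ for a function $g$ with $|g(y)|\le K_sB(\sqrt\Delta+|y|)^{-1-s}$.
\end{lemma}

\begin{proof}
Let $g$ be the inverse Fourier transform of $S$. First, $|g|\le\int|S|\le K_sB\Delta^{-(1+s)/2}$. For $y\ne0$, write $S(\xi)=S(\xi)(1-f(y\xi))+S(\xi)f(y\xi)$. The first part contributes at most $K_sB|y|^{-1-s}$ to $|g(y)|$. After four integrations by parts, the second contributes at most $KB|y|^{-4}\int_{|\xi|\ge1/|y|}|\xi|^{s-4}\,d\xi\le K_sB|y|^{-1-s}$.
\end{proof}

For $n$ large, $u_n^*$ equals, up to a constant factor, the level $u$ of one of the following three cases. So it suffices to prove the theorem in each case with $u^{\beta_i-\beta_*}$ in place of $r_{n,i}$.
\begin{itemize}
\item[(I)] $H<\delta/2$ and $u^{1+\delta}=\Delta^{1/2+H}$.
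\item[(II)] $H'<\delta/2$ and $u^{2+\delta}=\Delta^{1+H'}$.
\item[(III)] $\beta_*<1$ and $u=\theta\sqrt{\Delta\ell}$, where $\theta>0$ is fixed and $4\theta^2<1-\beta_*$.
\end{itemize}
In all cases $\sqrt\Delta\le u\le\Delta^{1/4}$.

\medskip
(1) \emph{Three L\'evy densities.} Let $\epsilon=\kappa u^{\beta_i-\beta_*}$, so that $\epsilon\ell\to0$. Define
\[
p_0(y)=\sum_{k=1}^j\frac{\beta_k}{2|y|^{1+\beta_k}},\qquad p_1(y)=p_0(y)+\kappa u^{-1-\beta_*}d(y/u),\qquad d(x)=\frac{\beta_i}{2|x|^{1+\beta_i}}\,\frac{|x|^\epsilon-1}\epsilon .
\]
Thus $p_1$ is obtained from $p_0$ by multiplying the $i$th term by $(|y|/u)^\epsilon$. This changes the index $\beta_i$ into $\beta_i-\epsilon$. It changes the $i$th integrated intensity from $T$ into $Tu^{-\epsilon}\beta_i/(\beta_i-\epsilon)$, which tends to $T$ and exceeds it by at least $T\epsilon\ell/4$.

Let $h_0=(1-f)d-c_0f(1-f)$, where the number $c_0=O(1)$ is chosen so that $\int x^2h_0(x)\,dx=0$. Put
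\[
h(y)=\kappa u^{-1-\beta_*}h_0(y/u),\qquad p_2=p_1-h .
\]
Then $p_2=p_0$ on $[-u,u]$ and $p_2=p_1$ outside $[-2u,2u]$. Moreover,
\begin{equation}\label{p2}
|p_2-p_0|(ux)\le K\kappa u^{-1-\beta_*}|x|^{-1-\beta_i+\epsilon}(1+\log|x|)\qquad\text{for }|x|\ge1 .
\end{equation}
All three densities are even and at least $w/K$. For $p_1$ with $i=1$, this uses $(\sqrt\Delta/u)^\epsilon\to1$. Since $\beta_i>\beta_*$, \eqref{p2} yields
\begin{align}
\int_{|y|>v}|p_2-p_0|\,dy&\le K\kappa v^{-\beta_*}\qquad\text{for all }v>0,\label{tail}\\
\int\frac{(p_2-p_0)^2}w\,dy&\le K\kappa^2\qquad\text{if }\beta_*=\beta/2 .\label{chi}
\end{align}

Let $\Phi_\iota$ be the characteristic function at time $\Delta$ of the L\'evy process with triplet $(0,1,p_\iota)$. It is positive, and $\Phi_1=\Phi_2e^\eta$, where $\eta(\xi)=\Delta\int(\cos\xi y-1)h(y)\,dy$. With $t_\eta=\tanh(\eta/2)$, this reads
\begin{equation}\label{key}
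\Phi_1(1-t_\eta)=\Phi_2(1+t_\eta).
\end{equation}

We need bounds on $\eta$. Applying $\vartheta$ to $\eta$ amounts to replacing $h_0(x)$ by $-(xh_0(x))'$. The function $h_0$ and its first four iterates under this map have zero second moment, and are bounded by $K|x|^{-1-\beta_i}(1+|\log|x||)1_{\{|x|\le2\}}$. For $|u\xi|\le1$ we use $|\cos x-1+x^2/2|\le x^4$. For $|u\xi|>1$ we use $|\cos x-1|\le2|x|^{(1+\beta)\wedge2}$. This gives
\begin{equation}\label{eta}
E(\xi):=\max_{q\le4}|\vartheta^q\eta(\xi)|\le K\kappa\Delta u^{-\beta_*}|u\xi|^s\qquad\text{for }1+\beta\le s\le4 .
\end{equation}
By the chain rule, $|\vartheta^qt_\eta|\le KE(1+E)^3$ for $q\le4$.

\medskip
(2) \emph{Reduction.} In each case, and for $\kappa$ small, we construct processes $X^0,X^1,X^2$, starting at $0$, with the following properties.
\begin{itemize}
\item[(P1)] For $X^\iota$ we have $\oF_t(v)=\int_{|y|>v}p_\iota$, $|b_t|\le1$ and $c_t\le3/2$. Assumption~\ref{A2} holds with $L=1$, with $v^{-\beta+\epsilon}$ in place of $v^{-\beta}$, and without the term $Lv^{-\beta_*}$.
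\item[(P2)] The total variation distance between the laws of the observations of $X^1$ and $X^2$ tends to $0$.
\item[(P3)] If $\beta_*=\beta/2$, the total variation distance between the laws of $X^2$ and $X^0$ is at most $K\kappa$.
\end{itemize}
These imply the theorem. By (P1), $X^0$ and $X^1$ belong to $\cS_n$. If $\beta_*=\beta/2$, we compare $X^1$ with $X^0$. Otherwise $\beta_*=\alpha$, and \eqref{tail} shows that $X^2$ belongs to $\cS_n$, with the same indices and intensities as $X^0$. We then compare $X^1$ with $X^2$. In both situations the laws of the observations are within $1/2$ in total variation, for $\kappa$ small and $n$ large. The two values of $\beta_i$ differ by $\epsilon$, and those of $A^i_T$ by at least $T\epsilon\ell/4$. Under one of the two laws, any estimator therefore errs by at least half this separation with probability at least $1/4$.

For (P3) we use a standard fact. Two Poisson measures whose intensities have densities $n_0$ and $n_2$ have laws within $(\int(\sqrt{n_0}-\sqrt{n_2})^2)^{1/2}$ in total variation. By \eqref{chi}, this is at most $K\kappa$ when the densities on $[0,T]\times\R$ differ by $p_2-p_0$ and are at least $w/K$.

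In cases (I) and (II) the construction is repeated independently on each sampling interval. A random sign $\sigma\in\{-1,1\}$ is drawn at the midpoint, according to what happened in the first half, and it modifies the characteristics in the second half. Let $\lambda$ be a fixed smooth $1$-periodic function which vanishes on $[0,1/2]$ and has $\int_0^1\lambda=1$. Put $\Sigma_t=\sigma\lambda(t/\Delta)$, where $\sigma$ is the sign of the current interval. This process is adapted and continuous, and for a constant $K_0\ge1$,
\begin{equation}\label{Sig}
|\Sigma_t|\le K_0,\qquad|\Sigma_t-\Sigma_s|\le K_0\big((|t-s|/\Delta)\wedge1\big).
\end{equation}
We describe the first interval, and $W$ denotes a standard Brownian motion.

\medskip
(3) \emph{Case (I): the signs of the jumps react to the Brownian motion.} Define the real odd function
\[
M(\xi)=\arctan\big(2^{3/2}a^{-1}e^{-a^2/4}\,t_\eta(\xi)\big).
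\]
By \eqref{eta} with $s=1+\beta$, we have $E\le K\kappa\Delta^{3/2+H}|\xi|^{1+\beta}\le K|a|^{1+\beta}$. So the argument of the arctangent and its first four $\vartheta$-derivatives are at most $KE|a|^{-1}e^{-a^2/8}$, which is bounded. By the chain rule the same estimate holds for $M$. Taking also $s=3$ in \eqref{eta}, and noting that $u^{3-\beta_*}\le u^{1+\delta}\le\sqrt\Delta$, we get
\[
|\vartheta^qM|\le K\kappa\Delta\,\big(\Delta^H|\xi|^\beta\wedge\xi^2\big)\,e^{-a^2/8},\qquad q\le4 .
\]
By Lemma~\ref{L3} there is a real odd function $g$ with
\[
\Delta\,\widehat g=\ii M,\qquad|g|\le K\kappa\Delta^Hw,\qquad|g(y)|\le K\kappa|y|^{-3}.
\]
Since $M'(0)=0$, we have $\int yg(y)\,dy=0$. Hence $\bar b=\int_{|y|\le1}yg(y)\,dy$ satisfies $|\bar b|\le K\kappa$.

Let $G=W_{\Delta/2}/\sqrt{\Delta/2}$. Using an independent uniform variable, draw $\sigma$ with
\[
\E(\sigma\mid G)=\pm Ge^{-G^2/2},
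\]
where the sign is $+$ for $X^1$ and $-$ for $X^0$ and $X^2$. Let $X^\iota$ have continuous martingale part $W$ and characteristics
\[
b_t=\Sigma_t\,\bar b,\qquad c_t=1,\qquad F_t(dy)=\big(p_\iota(y)+\Sigma_t\,g(y)\big)\,dy .
\]
For $\kappa$ small this density is at least $p_\iota/2$. The jump measure is obtained by thinning an independent Poisson measure, so given $W$ and the signs it is Poisson with intensity $dt\,F_t(dy)$.

Since $g$ is odd, $\oF_t$ is the tail of $p_\iota$. By \eqref{Sig}, for $v\le1$,
\[
|\oF^\pm_t(v)-\oF^\pm_s(v)|\le K\kappa|t-s|^H(\sqrt\Delta+v)^{-\beta}\le K\kappa|t-s|^Hv^{-\beta+\epsilon}.
\]
This gives (P1). Property (P3) follows by conditioning on $W$ and the signs, whose joint law is the same for $X^0$ and $X^2$.

For (P2), note that $\E(\sigma e^{\ii aG})=\pm\ii\,2^{-3/2}ae^{-a^2/4}$. Conditioning on $W$ and $\sigma$, we find
\begin{align*}
\E\big(e^{\ii\xi X^\iota_\Delta}\big)&=\Phi_\iota\,e^{a^2/2}\,\E\big(e^{\ii aG+\ii\sigma M}\big)\\
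&=\Phi_\iota\big(\cos M\mp2^{-3/2}ae^{a^2/4}\sin M\big)=\Phi_\iota\,(1\mp t_\eta)\cos M .
\end{align*}
By \eqref{key} this is the same for $X^1$ and $X^2$. The increments are i.i.d., so the observations of $X^1$ and $X^2$ have exactly the same law.

\medskip
(4) \emph{Case (II): the volatility reacts to the process.} Let $J^\iota$ be the symmetric L\'evy process with triplet $(0,0,p_\iota)$, independent of $W$. With $\varkappa=\Delta^{H'}/(2K_0)$, put
\[
c_t=1+\varkappa\,\Sigma_t,\qquad X^\iota_t=\int_0^t\sqrt{c_s}\,dW_s+J^\iota_t .
\]
By \eqref{Sig}, (P1) holds however the signs are drawn. Let $\pi_\iota$ be the law of $J^\iota_{\Delta/2}$, and let $\phi$ be the $\mathcal N(0,\Delta/2)$ density. Then $X^\iota_{\Delta/2}$ has the density $q_\iota=\phi*\pi_\iota$, whose Fourier transform is $\Phi_\iota^{1/2}$.

Consider the real even function
\[
S(\xi)=e^{-a^2/2}\,t_\eta(\xi)\coth(\varkappa a^2).
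\]
By \eqref{eta} with $s=2+\beta$, we have $E\le K\kappa\Delta^{2+H'}|\xi|^{2+\beta}\le K|a|^{2+\beta}$. Also $|\vartheta^q\coth(\varkappa a^2)|\le K(1+a^2)/(\varkappa a^2)$. Hence $|\vartheta^qS|\le K\kappa\Delta|\xi|^\beta e^{-a^2/8}$ for $q\le4$. By Lemma~\ref{L3}, $S=\widehat g$ for a real function $g$ with $|g|\le K\kappa\Delta w$.

We claim that
\begin{equation}\label{sub}
\Delta\,w*\pi_\iota\le Kq_\iota .
\end{equation}
Take a constant $c_1>0$ such that $\bar w=c_1\Delta w$ is at most $\Delta p_\iota/2$. Then $\pi_\iota=\pi'*\pi''$, where $\pi'$ is a probability measure and $\pi''=e^{-\int\bar w}\sum_{k\ge0}\bar w^{*k}/k!$. We have $\int\bar w\le K\Delta^{1-\beta/2}\le1$ and $\bar w(y/2)\le8\bar w(y)$. So $\bar w*\bar w\le16\bar w$, and therefore $\bar w*\pi''\le e^{16}\bar w$. On the other hand, $\phi*\pi''\ge e^{-1}\phi*\bar w\ge\bar w/K$, because $\bar w(y-x)\ge\bar w(y)/8$ for $|x|\le\sqrt\Delta$. Thus $\bar w*\pi''\le K\phi*\pi''$, and convolving with $\pi'$ proves \eqref{sub}.

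It follows that $\psi_\iota=(g*\pi_\iota)/q_\iota$ satisfies $|\psi_\iota|\le K\kappa\le1$. Using an independent uniform variable, we draw $\sigma$ with conditional mean
\[
\psi_1(X^1_{\Delta/2})\ \text{ for }X^1,\qquad-\psi_2(X^2_{\Delta/2})\ \text{ for }X^2,\qquad-\psi_2(X^0_{\Delta/2})\ \text{ for }X^0 .
\]
Then $X^0$ and $X^2$ are the same function of $W$, the uniform variables and $J^0$ or $J^2$, which gives (P3).

The Fourier transform of $\psi_\iota q_\iota$ is $\Phi_\iota^{1/2}t_\eta\coth(\varkappa a^2)$. So for $\iota=1$ (upper sign) and $\iota=2$ (lower sign),
\[
\E\big(e^{\ii\xi X^\iota_\Delta}\big)=\Phi_\iota^{1/2}\,\E\big(e^{\ii\xi X^\iota_{\Delta/2}}\,e^{-\sigma\varkappa a^2}\big)=\Phi_\iota\,(1\mp t_\eta)\cosh(\varkappa a^2).
\]
By \eqref{key}, the observations of $X^1$ and $X^2$ again have the same law.

\medskip
(5) \emph{Case (III): L\'evy processes.} Let $X^\iota$ be the L\'evy process with triplet $(0,1,p_\iota)$. Properties (P1) and (P3) are immediate, and we prove (P2). Now let $\phi$ be the $\mathcal N(0,\Delta)$ density. For $s\in[0,1]$, the L\'evy process with triplet $(0,1,p_2+sh)$ has at time $\Delta$ a density $q_s=\phi*\pi_s$, where $\pi_s$ is a probability measure. Its Fourier transform is $\Phi_2e^{s\eta}$. Hence $\partial_sq_s=g*\pi_s$, where
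\[
g(x)=\Delta\int\Big(\frac{\phi(x+y)+\phi(x-y)}2-\phi(x)\Big)h(y)\,dy .
\]
The Cauchy--Schwarz inequality gives $(g*\pi_s)^2\le((g^2/\phi)*\pi_s)\,q_s$. Therefore
\[
\int(\sqrt{q_1}-\sqrt{q_0})^2\le\sup_s\int\frac{(\partial_sq_s)^2}{q_s}\le\int\frac{g^2}\phi .
\]
The bracket in the definition of $g$ has squared norm $\cosh(y^2/\Delta)-1\le(y^2/\Delta)^2e^{y^2/\Delta}$ in $L^2(dx/\phi)$. Since $h$ vanishes outside $[-2u,2u]$, Minkowski's inequality gives
\[
\int\frac{g^2}\phi\le e^{4u^2/\Delta}\Big(\int y^2|h(y)|\,dy\Big)^2\le K\Delta^{-4\theta^2}u^{4-2\beta_*}\le K\ell^2\Delta^{2-\beta_*-4\theta^2}=o(\Delta).
\]
There are at most $T/\Delta$ independent increments, so the Hellinger distance between the observations of $X^1$ and $X^2$ tends to $0$. This proves (P2) and the theorem. \qed

\end{document}
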